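# A Reference E-Posterior: One E-Collection for Every Loss Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** An e-posterior gives valid risk bounds for every loss function, but existing tightness results concern particular losses. We show that one e-collection can be nearly tight for all losses at once. In every regular $d$-dimensional exponential family, on the whole parameter space, there is an e-collection for $n$ observations whose risk bound is at most $(1-\sqrt{m/n})^{-Cd}$ times the minimax risk with $m$ observations, for every nonnegative loss and every data sequence. Here $C$ is an absolute constant, and it suffices that $m$ and $n-m$ exceed a constant multiple of $d$. For the normal location family the best possible factor is exactly $(1-\sqrt{m/n})^{-d}$. The same factor is asymptotically optimal in smooth parametric models, where an explicit Bayes factor attains it. We also find the exact exponent of the logarithmic cost of optional stopping.

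## 1 Introduction and Overview

A statistician who reports an e-posterior need not know which decisions will be based on it. Grünwald (2023, Proposition 1) showed that its risk bounds are valid whatever loss function is eventually used. Valid bounds may be loose, however, and he asked which e-collection should serve as a default, in the way that reference priors do for Bayesians.

His Theorem 1 gives a partial answer. It concerns a one-dimensional exponential family restricted to a compact interval, the loss $2D(a\|\theta)$ with $D$ the Kullback–Leibler (KL) divergence, and sample sizes $n$ within a constant factor of an anticipated $n^*$. A Bayes factor with a two-point prior then has risk bound
$$
(0.53\ldots)\,\frac{n^*}{n^2}\,e^{n/n^*}\,\bigl(1+O(n^{-1/2})\bigr),
$$
which is about $1.45/n$ at $n=n^*$. Whether such a result holds beyond exponential families was left open.

That prior is tuned to one loss, whereas the purpose of an e-posterior is to serve all of them. We extend the theorem to every nonnegative loss simultaneously, to every dimension, to the whole parameter space and to an unbounded range of sample sizes. Asymptotically, we also extend it beyond exponential families and obtain the optimal constant.

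**Formal Definitions.** We observe $Y=X^n$, i.i.d. from $P_\theta$ with $\theta\in\Theta\subseteq\mathbb R^d$. The densities $p_\theta$, relative to a $\sigma$-finite measure $\mu$, are positive and continuous in $\theta$. We use the same symbols for products.

An *e-collection* is a family of statistics $S_\theta(Y)\in[0,\infty]$ with $\mathbf E_\theta S_\theta\le1$. Its *e-posterior* is $\bar P(\theta\mid y)=1/S_\theta(y)$, with the convention $0\cdot\infty=0$. A nonnegative adapted sequence $(S_\theta^{[n]})_n$ is an *e-process* if $\mathbf E_\theta S_\theta^{[\tau]}\le1$ for all finite stopping times $\tau$.

A *loss* is any function $L:\Theta\times\mathcal A\to[0,\infty)$ that is measurable in the action, for any action space $\mathcal A$. We allow mixed actions $\alpha$, with $L(\theta,\alpha)=\int L(\theta,a)\,\alpha(da)$. If $L$ is convex in $a$, one can play the mean of $\alpha$ instead. We compare two quantities:
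$$
\bar R_L(y)=\inf_\alpha\sup_\theta\bar P(\theta\mid y)L(\theta,\alpha),
\qquad
R_m(L)=\inf_\delta\sup_\theta\mathbf E_\theta L(\theta,\delta(X^m)).
$$
The first is the e-posterior minimax risk bound. The second is the ordinary minimax risk of a statistician who knows $L$ in advance, has $m$ observations and may randomize. The *price* $\kappa_m(y)$ of the e-collection is the least $\kappa$ such that
$$
\bar R_L(y)\le\kappa\,R_m(L)\qquad\text{for every loss }L. \tag{1}
$$
The price is nondecreasing in $m$. It is unavoidable that the benchmark has $m<n$: we shall see that for $m=n$ no e-collection has bounded price, even in the normal location family.

**Contents of this Paper.** Section 2 gives an exact formula for the price. Section 3 states the main result, Theorem 1, for exponential families, and then the exact constant in Theorem 2. Section 4 discusses related work. The longer proofs are in the Supplementary Material.

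### 1.1 Examples of E-Collections

Following Grünwald (2023), we call $S_\theta=p_{W_\theta}(Y)/p_\theta(Y)$ a *generalized Savage–Dickey* e-variable. Here $p_{W_\theta}$ is the Bayes marginal for a prior $W_\theta$ that may depend on $\theta$. For a fixed prior these e-variables form an e-process.

**Example 1 [Two Priors for the Normal Location Family].** Let $P_\theta=N(\theta,\mathrm{Id})$, and write $h=\sqrt n\,\theta$ and $z=\sqrt n\,\bar x$. For $d=1$, the two-point prior on $\theta\pm\sqrt{2/n}$ gives $S_\theta=e^{-1}\cosh(\sqrt2(z-h))$.

For any $d$ and $0<t<1$, the prior $N\bigl(\theta,\frac{t}{(1-t)n}\mathrm{Id}\bigr)$ gives a normal mixture of the kind studied by Robbins (1970):
$$
S_\theta=s_h(z):=(1-t)^{d/2}\exp\bigl(t|z-h|^2/2\bigr). \tag{2}
$$
For $d=1$ and $t=2/3$, its squared error bound at the sample mean is $3\sqrt3/(en)\approx1.91/n$. The two-point prior gives $1.45/n$.

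## 2 The Price of an E-Posterior

The supremum over all losses implicit in (1) can be computed.

**Proposition 1 [Price Formula].** *For every e-collection and every $y$,*
$$
\kappa_m(y)=\frac1{J_m(y)},\qquad J_m(y):=\int\inf_\theta\,S_\theta(y)\,p_\theta(x^m)\,d\mu(x^m).
$$
*Moreover, $\kappa_m(y)\le\kappa$ whenever some probability density $q$ satisfies $q(x^m)\le\kappa S_\theta(y)p_\theta(x^m)$ almost everywhere, for each $\theta$.*

**Proof.** Write $s_\theta=S_\theta(y)$. If every $s_\theta$ is infinite, the price is zero and there is nothing to prove. Otherwise $J_m(y)<\infty$. The infimum may be taken over a countable set of $\theta$ with $s_\theta<\infty$: choose a countable dense subset of the graph $\{(\theta,s_\theta):s_\theta<\infty\}$.

Suppose $q$ is as stated. Given a rule $\delta$ for $m$ observations, let $\alpha$ be the law of $\delta(X')$ with $X'\sim q$. Then, for each $\theta$,
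$$
\bar P(\theta\mid y)L(\theta,\alpha)\le\kappa\,\mathbf E_\theta L(\theta,\delta(X^m)).
$$
Hence $\kappa_m(y)\le\kappa$. If $J_m(y)>0$, the choice $q\propto\inf_\theta s_\theta p_\theta$ gives $\kappa_m(y)\le1/J_m(y)$.

Conversely, let $F$ be a finite set on which $s_\theta<\infty$, and let $u(x^m)$ minimize $s_\theta p_\theta(x^m)$ over $F$. For $\eta>0$ put $c_\theta=P_\theta(u(X^m)=\theta)+\eta$. Take $\mathcal A=F$ and $L(\theta,a)=\mathbf 1_{a=\theta}/c_\theta$, with $L=0$ for $\theta\notin F$. The rule $u$ shows that $R_m(L)\le1$.

A mixed action with risk bound $r<\infty$ satisfies $\alpha(\{\theta\})\le r c_\theta s_\theta$ on $F$. Summing gives $r\ge1/\sum_Fc_\theta s_\theta$. As $\eta\downarrow0$, this sum tends to $\int\min_Fs_\theta p_\theta\,d\mu$. Now let $F$ increase to the countable set above. $\square$

The decision maker therefore simulates $m$ observations from a density $q$ that does not depend on the loss, and applies her preferred classical rule to them.

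**Example 2 [Normal Location, Continued].** Let $\varphi$ be the standard normal density and $t=\sqrt{m/n}$. The benchmark sample has the sufficient statistic $z'=\sqrt m\,\bar x'\sim N(th,\mathrm{Id})$. Minimizing a quadratic in $h$ gives
$$
\inf_h s_h(z)\varphi(z'-th)=\Bigl(\frac{1-t}{2\pi}\Bigr)^{d/2}\exp\Bigl(-\frac{|z'-tz|^2}{2(1-t)}\Bigr). \tag{3}
$$
The integral over $z'$ is $(1-t)^d$. Thus (2) has price exactly $(1-\sqrt{m/n})^{-d}$ for all data. For $d=1$ and $t=2/3$, every loss has a bound within a factor $3$ of its minimax risk at sample size $4n/9$.

For the two-point prior, $S_\theta$ grows only exponentially in $|h|$. The infimum is then zero, and the price is infinite for every $m\ge1$.

## 3 E-Collections of Optimal Price

### 3.1 Exponential Families on the Whole Parameter Space

A *regular $d$-dimensional exponential family* has densities $p_\theta(x)=\exp(\theta\cdot\phi(x)-A(\theta))$ in a minimal representation, with open natural parameter space $\Theta\subseteq\mathbb R^d$. No such family has a much higher price than the normal one.

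**Theorem 1 [One E-Collection for Every Loss].** *There is an absolute constant $C$ such that the following holds for every $d$ and every regular $d$-dimensional exponential family.*

*(a) If $\sqrt{mn}-m\ge Cd$, there is an e-collection for $X^n$ with*
$$
\kappa_m(y)\le\bigl(1-\sqrt{m/n}\bigr)^{-Cd}\qquad\text{for all }y.
$$

*(b) Let $0<\rho<\gamma<1$. There is a constant $C'$, depending only on $\rho$ and $\gamma$, such that for every $n^*\ge1$ some collection of e-processes has*
$$
\kappa_{\lfloor\rho n\rfloor}(x^n)\le(C')^d\bigl(1+|\log(n/n^*)|\bigr)^\gamma
\qquad\text{for all }n\ge C'd\text{ and all }x^n.
$$

The condition in (a) holds if $m$ and $n-m$ are both at least $4Cd$. At $m=n/2$ the price is $e^{O(d)}$. If $d\ge2$, $n=d^2m$ and $m\ge2C$, it is bounded by an absolute constant. Restricting $\Theta$ can only increase $J_m$, so the theorem also covers all submodels, including curved families.

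**Example 3 [KL Loss].** For a mean value $a\in\mathbb R^d$, put $D(a\|\theta)=\sup_\lambda\{\lambda\cdot a-\log\mathbf E_\theta e^{\lambda\cdot\phi}\}$. This is the usual divergence when $a$ is the mean of a member of the family.

Take the e-processes in (b) with $\rho=1/2$ and $\gamma=3/4$, and replace $S_\theta$ by $(1+S_\theta)/2$. This at most doubles the price. Let $\kappa\ge1$ be the resulting price bound and $m=\lfloor n/2\rfloor$. Let $q$ be the density from Proposition 1, and let $a$ be the $q$-mean of $m^{-1}\sum_i\phi(x_i)$. By Jensen's inequality,
$$
e^{m\lambda\cdot a}\le\kappa S_\theta\,(\mathbf E_\theta e^{\lambda\cdot\phi})^m,
$$
so $mD(a\|\theta)\le\log(\kappa S_\theta)$. Since $S_\theta\ge1/2$,
$$
\sup_{\theta\in\Theta}\bar P(\theta\mid y)\,2D(a\|\theta)\le\frac{4\log\kappa+1}{m}
=O\Bigl(\frac{d+\log(1+|\log(n/n^*)|)}{n}\Bigr).
$$
This recovers the order of Grünwald's bound without compactness, in every dimension, and with an iterated logarithm in place of $e^{n/n^*}$. To keep his constant as well, average his e-process and ours with weights $1-\varepsilon$ and $\varepsilon$. His bound is multiplied by at most $1/(1-\varepsilon)$, and our price by at most $1/\varepsilon$.

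Theorem 2 below shows that the bound in (a) is optimal up to the value of $C$. A gap $n-m$ of order $d$ and the condition $\gamma>\rho$ are needed too.

**Proposition 2 [Limits of Theorem 1].**

*(a) Let $d=2s+1$ with $n-m<s\le n$. For every $K$ there is a regular $d$-dimensional exponential family in which every e-collection has $\sup_y\kappa_m(y)>K$.*

*(b) In the one-dimensional normal location family, for $0<\rho<1$, no collection of e-processes has $\sup_{x^n}\kappa_{\lfloor\rho n\rfloor}(x^n)=O((\log n)^\rho)$.*

### 3.2 The Exact Constant

Call a model *smooth* if $\Theta$ is open and convex, $\log p_\theta(x)$ is three times continuously differentiable in $\theta$, and the following hold on each compact $K\subset\Theta$.

1. The first three derivatives of $\log p_\theta(x)$ are bounded by a function $H(x)$ with $\sup_{\theta\in K}\mathbf E_\theta H^3<\infty$.
2. The score has mean zero and covariance $I(\theta)=-\mathbf E_\theta\nabla^2\log p_\theta$, which is positive definite and Lipschitz in $\theta$.
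3. $D(\theta\|\theta')\ge c_K|\theta-\theta'|^2$ for some $c_K>0$.

Regular exponential families are smooth, and so is the Cauchy location family. Fix a prior $W_0$ with a continuous positive density on $\Theta$. With $t=\sqrt{m/n}$, define
$$
W_\theta=\Bigl(1-\frac1n\Bigr)N\Bigl(\theta,\frac{t}{(1-t)n}I(\theta)^{-1}\Bigr)+\frac1nW_0, \tag{4}
$$
where the normal distribution is conditioned on $\Theta$.

**Theorem 2 [Optimal Price].**

*(a) In the $d$-dimensional normal location family, the minimum of $\sup_y\kappa_m(y)$ over all e-collections is $(1-\sqrt{m/n})^{-d}$ for $1\le m<n$. It is attained by (2). For $m=n$ the minimum is infinite.*

*(b) Restrict a smooth model to a compact set $\Theta^\circ\subset\Theta$, and let $m/n\to\rho\in(0,1)$. The generalized Savage–Dickey e-collection with priors (4) satisfies*
$$
\kappa_m(Y)\le(1-\sqrt\rho)^{-d}+o_P(1),
$$
*uniformly in the true parameter in $\Theta^\circ$. In a regular exponential family this holds with a deterministic $o(1)$, uniformly over all data whose maximum likelihood estimator lies in $\Theta^\circ$.*

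*(c) In the setting of (b), suppose any sequence of e-collections has $P_{\theta_0}(\kappa_m(Y)\le\kappa)\to1$ at an interior point $\theta_0$ of $\Theta^\circ$. Then $\kappa\ge(1-\sqrt\rho)^{-d}$.*

Thus (4) has a precise claim to be a reference choice.

## 4 Additional Background and Discussion

**A Single Loss.** Andrews and Chen (2025) show that every risk certificate of the e-posterior type is dominated by one derived from an e-collection. They also note that the worst-case risk of a rule is itself such a certificate. So a collection tailored to one loss can match the minimax risk for that loss. Bai and Ramdas (2026) and Koning (2026) characterize validity for data-dependent choices among actions or decision problems. Our question is how much one collection must give up to serve every loss.

For KL loss in dimension one, Chardon, Pathak and Zhivotovskiy (2026, Proposition 3.1) give the sharp universal bound $1+\log2$ on the expected log-likelihood ratio. Time-uniform bounds of iterated-logarithm order appear in Kirichenko and Grünwald (2020) and Kaufmann and Koolen (2021). For $d=1$, the order in Example 3 is therefore not new. Lower bounds of that order go back to Farrell (1964); see also Duchi and Haque (2024). Corenflos (2026) studies the cost of optional stopping for a different criterion, log-optimality.

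**Ideas Used in the Proofs.** Proposition 1 is a multiplicative relative of the randomization criterion of Blackwell (1953) and Le Cam (1964). The duality between domination and exclusion games behind it also appears in quantum resource theory (Ducuara and Skrzypczyk, 2020).

The proof of Theorem 1 uses truncated likelihood ratios (Huber, 1965), sample compression (Littlestone and Warmuth, 1986), and the exchangeability of leverage scores (as in Forster and Warmuth, 2002). It also uses a theorem on committee selection, first proved by Jiang, Munagala and Wang (2020) and sharpened by Charikar et al. (2024).

**Conclusion and Future Work.** Up to the constant in the exponent, the normal location family is the hardest exponential family in which to leave the loss unspecified. We have not determined the best constant. Our $C$ is very large, and the construction for Theorem 1 is not meant for computation; for practice we suggest (4). It would be useful to have an explicit prior with a good finite-sample price, and to know how far the price falls when the loss depends only on a low-dimensional parameter of interest.

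# Supplementary Material

## A Proof of Theorem 1

We first construct an estimator $\tilde\theta$ for which $e^{kD(\tilde\theta\|\theta)}$ has small expectation. We then show that this function of $\theta$ is large enough to make the integral in Proposition 1 large.

We use standard facts about regular families (Barndorff-Nielsen, 1978). The mean map $\nu(\theta)=\mathbf E_\theta\phi$ is a homeomorphism onto the interior of the convex hull of the support of $\phi$. The divergence $D(\theta'\|\theta)$ is convex in $\nu(\theta')$. Finally,
$$
\log\frac{p_{\theta'}(x)}{p_\theta(x)}=D(\theta'\|\theta)+(\theta'-\theta)\cdot(\phi(x)-\nu(\theta')). \tag{5}
$$

### A.1 An Estimator with Exponential Moments

We need the following consequence of Charikar et al. (2024, Theorem 2). *Suppose finitely many voters each strictly rank finitely many candidates. For every $\ell$, there is a committee of at most $\ell$ candidates such that each candidate is ranked above the whole committee by at most a fraction $10/\ell$ of the voters.* We use $\ell=120$.

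Throughout this subsection, $B\subset\Theta$ is compact and convex.

**Lemma 1.** *There is an absolute integer $C_0$, divisible by $12$, for which the following objects exist when $N=C_0d$.*

- *For each $U\subset\{1,\dots,N\}$ of size $N/12$, a positive function $g_U$, chosen using only $(x_i)_{i\in U}$, with $\int g_U\,d\mu\le480$.*
- *As functions of $x^N$: one such $U$, a point $\theta^\circ\in B$, and weights $w_i\in[0,1]$. The weights vanish on $U$, and at least $3N/4$ of them equal $1$.*

*They satisfy*
$$
\Bigl(\sum_iw_i\Bigr)D(\theta^\circ\|\theta)\le\sum_iw_i\log\frac{g_U(x_i)}{p_\theta(x_i)}
\qquad\text{for all }\theta\in B. \tag{6}
$$

**Proof.** Fix a countable dense set $B_0\subset B$. Given $U$, compactness provides a finite subset of $B_0$ that contains, for each $\theta\in B$, a point $\theta'$ with $p_\theta(x_i)\le2p_{\theta'}(x_i)$ for all $i\in U$. Let each $i\in U$ rank these candidates by $p_{\theta'}(x_i)$, breaking ties arbitrarily. The committee theorem gives $\theta_1,\dots,\theta_{120}\in B_0$ such that $f_U=2\max_lp_{\theta_l}$ satisfies
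$$
\#\{i\in U:p_\theta(x_i)>f_U(x_i)\}\le|U|/12\qquad\text{for all }\theta\in B. \tag{7}
$$
Take the first such tuple in a fixed enumeration, and put $g_U=2f_U$.

Consider all sets $\{i\le N:p_\theta(x_i)>2\max_lp_{\theta_l}(x_i)\}$, as $\theta,\theta_1,\dots,\theta_{120}$ vary. Each is cut out by $120$ half-spaces in $\phi(x_i)$. Sauer's lemma bounds their number by
$$
(eN/(d+1))^{120(d+1)}\le(eC_0)^{240d}.
$$
A fixed set of more than $N/6$ indices meets a uniformly random $U$ in at most $|U|/12$ indices with probability at most $e^{-N/864}$. This is Hoeffding's (1963) inequality for sampling without replacement. For large $C_0$ the union bound is below $1$. By (7), some $U$ therefore satisfies
$$
\#\{i\le N:p_\theta(x_i)>f_U(x_i)\}\le N/6\qquad\text{for all }\theta\in B. \tag{8}
$$
Choose the first such $U$.

Let $\theta^\circ$ maximize over $B$ the concave function
$$
\theta\mapsto\sum_{i\notin U}\min\{\log p_\theta(x_i),\log g_U(x_i)\}.
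$$
The optimality condition provides weights $w_i\in[0,1]$ for $i\notin U$. They equal $1$ where $p_{\theta^\circ}(x_i)<g_U(x_i)$ and $0$ where $p_{\theta^\circ}(x_i)>g_U(x_i)$, and
$$
\sum_{i\notin U}w_i(\phi(x_i)-\nu(\theta^\circ))\cdot(\theta-\theta^\circ)\le0\qquad\text{for all }\theta\in B.
$$
These conditions define a nonempty compact set of pairs $(\theta^\circ,w)$, and the measurable selection theorem gives a measurable choice. Set $w_i=0$ on $U$.

By (8), at most $N/12+N/6=N/4$ weights differ from $1$. By (5), the left side of (6) is at most $\sum_iw_i\log(p_{\theta^\circ}(x_i)/p_\theta(x_i))$. Finally, $p_{\theta^\circ}(x_i)\le g_U(x_i)$ whenever $w_i>0$. $\square$

Lemma 1 may discard a quarter of the sample. We recover almost all of it by recursion.

**Lemma 2.** *Let $C_1=31C_0$. If $k>0$ and $n-k\ge C_1d$, there is an estimator $\tilde\theta(X^n)\in\Theta$ with*
$$
\mathbf E_\theta\,e^{kD(\tilde\theta\|\theta)}\le(1-k/n)^{-C_1d}\qquad\text{for all }\theta\in B.
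$$

**Proof.** Let $N=C_0d$ and fix a real $j\ge4N$. By induction on $n$, we construct estimators $\tilde\theta_n$ and bound
$$
c_n=\sup_{\theta\in B}\mathbf E_\theta\exp\{(n-j)_+D(\tilde\theta_n\|\theta)\}.
$$
For $n\le j$, any constant estimator has $c_n=1$.

For $n>j$, form $N$ blocks $y_1,\dots,y_N$ of $b=\lfloor n/N\rfloor$ observations, leaving fewer than $N$ observations over. The blocks follow a regular $d$-dimensional family with divergence $bD$. Apply Lemma 1 to them.

Let $G$ be any set of at least $3N/4$ blocks. The number of observations outside $G$ is $n-b|G|\le N+n/4\le n/2$. Let $\tilde\theta_G$ be the estimator already constructed for that sample size, applied to these observations. Put $k_G=(n-b|G|-j)_+$.

For $u\in(0,1)$, let $G_u=\{i:w_i>u\}$. This set has at least $3N/4$ elements and is disjoint from $U$, and $w_i=\int_0^1\mathbf 1_{i\in G_u}\,du$. Define $\nu(\tilde\theta_n)$ as the weighted average of $\nu(\theta^\circ)$, with weight $b\sum_iw_i$, and the $\nu(\tilde\theta_{G_u})$, with weights $k_{G_u}\,du$. The total weight is
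$$
\int_0^1(b|G_u|+k_{G_u})\,du\ge n-j.
$$
Convexity and (6) give, for $\theta\in B$,
$$
(n-j)D(\tilde\theta_n\|\theta)\le\int_0^1\Bigl[\sum_{i\in G_u}\log\frac{g_U(y_i)}{p_\theta(y_i)}+k_{G_u}D(\tilde\theta_{G_u}\|\theta)\Bigr]du.
$$
Bounding the integral by the largest possible integrand, we obtain
$$
e^{(n-j)D(\tilde\theta_n\|\theta)}\le\sum_{U,G}e^{k_GD(\tilde\theta_G\|\theta)}\prod_{i\in G}\frac{g_U(y_i)}{p_\theta(y_i)}.
$$
The sum runs over all disjoint $U,G$ with $|U|=N/12$ and $|G|\ge3N/4$, so it has at most $3^N$ terms.

In each term, $g_U$ and $\tilde\theta_G$ depend only on observations outside $G$. Integrating out the blocks in $G$ first therefore contributes at most $480^N$. It follows that $c_n\le1440^N\max_{n'\le n/2}c_{n'}$. Hence, for $n>j$,
$$
c_n\le1440^{N\lceil\log_2(n/j)\rceil}\le(2n/j)^{11N}.
$$

If $k\ge n/2$, take $j=n-k$ and use $2n/j\le(n/j)^2$. If $k<n/2$, take $j=n/2$. Jensen's inequality then gives the bound $4^{22Nk/n}\le e^{31Nk/n}\le(1-k/n)^{-31N}$. $\square$

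### A.2 A Lower Bound on the Integral

**Lemma 3.** *For integers $m\ge0$ and $k\ge m+8d$, and every $\tilde\theta\in\Theta$,*
$$
\int\inf_{\theta\in\Theta}e^{kD(\tilde\theta\|\theta)}p_\theta(x^m)\,d\mu(x^m)\ge(1-m/k)^{8d}.
$$

**Proof.** Let $\Psi(k,m)$ be the infimum of the left side over $\tilde\theta$, so that $\Psi(k,0)=1$. We show that, for $m\ge1$,
$$
\Psi(k,m)\ge(1-4d/k)\,\Psi(k-1,m-1). \tag{9}
$$
The lemma follows, because
$$
\prod_{i=k-m+1}^k(1-4d/i)\ge\exp\Bigl(-8d\sum_{i=k-m+1}^k\frac1i\Bigr)\ge(1-m/k)^{8d}.
$$

Put $N=k-1\ge8$. Let $V,V_0,\dots,V_N$ be independent copies of $\phi(X)-\nu(\tilde\theta)$ under $P_{\tilde\theta}$. Let $H$ be the orthogonal projection of $\mathbb R^{N+1}$ onto the column space of the matrix with rows $V_0,\dots,V_N$. Then
$$
(1-H_{00})V_0=\sum_{i\ge1}H_{0i}V_i,\qquad\sum_{i\ge1}H_{0i}^2=H_{00}(1-H_{00})\le\tfrac14.
$$
Since $H$ has trace at most $d$, exchangeability gives $\mathbf EH_{00}\le d/k$.

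Define $\eta(v)=\mathbf E[H_{00}\mid V_0=v]$. When $\eta(v)\le1/4$, define also
$$
f_v(v')=\frac{\mathbf E[H_{01}\mid V_0=v,V_1=v']}{1-\eta(v)}.
$$
Take conditional expectations in the two identities for $H$. By symmetry and Jensen's inequality,
$$
\mathbf E[f_v(V)V]=\frac vN,\qquad|f_v|\le\frac23,\qquad
\mathbf Ef_v(V)^2\le\frac{\eta(v)}{N(1-\eta(v))}\le\frac{4\eta(v)}{3N}.
$$
In particular $|\mathbf Ef_v(V)|\le(3N)^{-1/2}<1/3$. So $1-f_v(V)+\mathbf Ef_v(V)$ is a strictly positive probability density relative to $P_{\tilde\theta}$. Call the resulting distribution $Q_v$.

The mean of $\phi$ under $Q_v$ is $\nu(\tilde\theta)-v/N$. As $Q_v$ is equivalent to $P_{\tilde\theta}$, this mean lies in the interior of the convex hull of the support. It thus equals $\nu(\theta_v)$ for some $\theta_v\in\Theta$. By (5), and because KL divergence is at most $\chi^2$ divergence,
$$
D(\theta_v\|\tilde\theta)\le D(Q_v\|P_{\tilde\theta})\le\mathbf Ef_v(V)^2\le\frac{4\eta(v)}{3N}.
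$$

Now let $v=\phi(x_1)-\nu(\tilde\theta)$, so that $k\nu(\tilde\theta)=N\nu(\theta_v)+\phi(x_1)$. The function $\log(p_{\tilde\theta}/p_\theta)$ is affine in $\phi$. Evaluating it on both sides of this relation gives, for every $\theta$,
$$
e^{kD(\tilde\theta\|\theta)}p_\theta(x_1)=p_{\tilde\theta}(x_1)\,e^{-ND(\theta_v\|\tilde\theta)}\,e^{ND(\theta_v\|\theta)}.
$$
Multiply by $p_\theta(x_2,\dots,x_m)$, take the infimum over $\theta$, and integrate over $x_2,\dots,x_m$. Then integrate over those $x_1$ with $\eta(v)\le1/4$. The result is at least $\Psi(k-1,m-1)$ times
$$
\mathbf E\bigl[e^{-4\eta(V)/3}\mathbf 1_{\eta(V)\le1/4}\bigr]\ge1-4\mathbf E\eta(V)\ge1-4d/k.
$$
This proves (9). $\square$

### A.3 Completing the Proof

**Lemma 4.** *Let $m,k$ be positive integers and $r>1$, with $k-m\ge8d$ and $n-rk\ge C_1d$. There is a conditional probability density $q(x^m\mid y)$ such that $T_\theta(y):=\operatorname{ess\,sup}_{x^m}q(x^m\mid y)/p_\theta(x^m)$ satisfies*
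$$
(\mathbf E_\theta T_\theta^r)^{1/r}\le(1-m/k)^{-8d}(1-rk/n)^{-C_1d}\qquad\text{for all }\theta\in\Theta. \tag{10}
$$

**Proof.** Let compact convex sets $B_l$ increase to $\Theta$. Let $\tilde\theta_l$ be the estimator of Lemma 2 for $B_l$ and the exponent $rk$, and put
$$
q_l(x^m\mid y)\propto\inf_{\theta\in\Theta}e^{kD(\tilde\theta_l(y)\|\theta)}p_\theta(x^m).
$$
By Lemma 3, $q_l/p_\theta\le(1-m/k)^{-8d}e^{kD(\tilde\theta_l\|\theta)}$. So $q_l$ satisfies (10) for $\theta\in B_l$.

Fix $\theta_0\in B_1$. The functions $q_l/p_{\theta_0}$ are bounded in the reflexive space $L^r(P_{\theta_0}^n\otimes P_{\theta_0}^m)$. By Mazur's lemma, convex combinations of tails of this sequence converge in norm and almost everywhere to a limit $q/p_{\theta_0}$.

Norm convergence makes $q(\cdot\mid y)$ a probability density for almost every $y$. On the remaining null set, put $q=p_{\theta_0}$. The left side of (10) is convex in $q$. By Fatou's lemma it is also lower semicontinuous under almost everywhere convergence. Every $\theta$ eventually lies in $B_l$, so $q$ satisfies (10) for all $\theta$. $\square$

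**Proof of Theorem 1(a).** Let $C=C_1+16$ and $t=\sqrt{m/n}$. Let $k$ be the largest integer strictly below $\sqrt{mn}$, and let $r=\sqrt{mn}/k$. Lemma 4 applies, since $k-m\ge Cd-1$ and $n-rk\ge\sqrt{mn}-m\ge Cd$.

We have $rk/n=t$. Also
$$
r-1\le\frac1k\le\frac{Cd}{k+1}\le1-t,
$$
so $1-m/k=1-rt\ge(1-t)^2$. Therefore $\mathbf E_\theta T_\theta\le\kappa:=(1-t)^{-Cd}$. The statistics $S_\theta=T_\theta/\kappa$ form an e-collection, and its price is at most $\kappa$ by Proposition 1. $\square$

**Proof of Theorem 1(b).** Choose $\rho<\rho_1<\rho_2<\gamma$ and $r\in(1/\gamma,1/\rho_2)$. Let $\beta=\rho_1/\rho$ and $n_j=\lceil\beta^jn^*\rceil$ for $j\in\mathbb Z$.

There is a constant $C_2=C_2(\rho,\gamma)$ with the following property. Whenever $n_j\ge C_2d$, Lemma 4 applies at sample size $n_j$ with $m=\lfloor\rho_1n_j\rfloor$ and $k=\lceil\rho_2n_j\rceil$, and gives statistics with $(\mathbf E_\theta T_{\theta,j}^r)^{1/r}\le C_2^d$. For the other $j$, put $T_{\theta,j}=0$.

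For $\beta^jn^*\le n<\beta^{j+1}n^*$ we have $n_j\le n$, and we define
$$
S_\theta^{[n]}=\frac{T_{\theta,j}(X^{n_j})}{c\,(1+|j|)^\gamma},\qquad
c=C_2^d\Bigl(\sum_{i\in\mathbb Z}(1+|i|)^{-\gamma r}\Bigr)^{1/r}.
$$
The series converges because $\gamma r>1$. Bounding a supremum by a sum gives $\mathbf E_\theta\sup_n(S_\theta^{[n]})^r\le1$, so these are e-processes.

If $n\ge\beta C_2d$, then $n_j\ge C_2d$ and $\rho n\le\rho_1n_j$. Proposition 1 and monotonicity in $m$ give $\kappa_{\lfloor\rho n\rfloor}\le c(1+|j|)^\gamma$. Finally, $|j|\le1+|\log(n/n^*)|/\log\beta$. $\square$

## B Proof of Theorem 2

For $0<t<1$, a finite set $F\subset\mathbb R^d$ and $s\in[0,\infty)^F$, put
$$
j_F(s)=\int\min_{h\in F}s_h\,\varphi(z'-th)\,dz'.
$$
This function of $s$ is concave and continuous.

**Lemma 5.** *For every $\varepsilon>0$ there is a finite $F$ with the following property. Whenever nonnegative functions $s_h$ satisfy $\int s_h(z)\varphi(z-h)\,dz\le1$ for $h\in F$, we have $\operatorname{ess\,inf}_zj_F(s(z))\le(1-t)^d+\varepsilon$.*

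**Proof.** Let $R\to\infty$, and let $[\cdot]$ denote rounding to the lattice $R^{-2}\mathbb Z^d$. Given $z$, put $\xi=z+(tz-z')/(1-t)$. Define $u_z(z')=[\xi]$ if $|\xi-z|\le R$, and $u_z(z')=[z]$ otherwise.

When $z'\sim N(th,\mathrm{Id})$, the variable $\xi$ has density
$$
(1-t)^d\varphi\bigl(z-h+(1-t)(h-\xi)\bigr).
$$
If $[\xi]=h$ and $|\xi-z|\le R$, this is $(1+O(1/R))(1-t)^d\varphi(z-h)$. The second branch of $u_z$ returns $h$ only when $h=[z]$. It then has probability $O(e^{-cR^2})$ for some $c>0$, while $\varphi(z-h)$ is bounded below. So, uniformly in $z$ and lattice points $h$,
$$
P_h(u_z=h)\le(1+o(1))(1-t)^dR^{-2d}\varphi(z-h).
$$

Let $F$ consist of the lattice points of norm at most $R^2+R+1$. For $|z|\le R^2$, the map $u_z$ takes values in $F$, so $j_F(s(z))\le\sum_{h\in F}s_h(z)P_h(u_z=h)$. Consequently
$$
\int_{|z|\le R^2}j_F(s(z))\,dz\le(1+o(1))(1-t)^dR^{-2d}|F|.
$$
Since $R^{-2d}|F|$ is asymptotic to the volume of the ball $\{|z|\le R^2\}$, the lemma follows. $\square$

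**Proof of (a).** Example 2 gives the upper bound. Suppose an e-collection has price at most $\kappa$ for all $y$. Then $j_F((S_h(Y))_{h\in F})\ge1/\kappa$ for every finite $F$. By concavity, this persists when $S_h$ is replaced by its conditional expectation given the sufficient statistic $z$. Lemma 5 gives $\kappa\ge(1-t)^{-d}$.

If $m=n$, the benchmark experiment can be degraded to $N(th,\mathrm{Id})$ for any $t<1$ by rescaling and adding noise. This can only increase the integral of the minimum. The lower bound therefore holds for every $t<1$, and $\kappa=\infty$. $\square$

**Proof of (b).** Take any sequence $\theta_n\in\Theta^\circ$, and let $Y$ and $Y'$ be independent samples of sizes $n$ and $m$ from $P_{\theta_n}$. Use the coordinates $\theta=\theta_n+(nI(\theta_n))^{-1/2}h$. Let $\ell(h)$ and $\ell'(h)$ be the log-likelihood ratios of $\theta$ against $\theta_n$ on $Y$ and $Y'$. Then
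$$
J_m(Y)=\mathbf E\Bigl[\inf_{\theta\in\Theta^\circ}S_\theta(Y)e^{\ell'(h)}\Bigm|Y\Bigr]. \tag{11}
$$
By conditions 1 and 2 and Taylor's theorem, uniformly over $|h|\le2\log n$,
$$
\ell(h)=h\cdot Z-\tfrac12|h|^2+o_P(1),\qquad
\ell'(h)=t\,h\cdot Z'-\tfrac12t^2|h|^2+o_P(1). \tag{12}
$$
The standardized scores $Z$ and $Z'$ are independent and asymptotically standard normal.

*Nearby parameters.* Let $|h|\le\log n$. On the ball of radius $2\log n$, the density of the prior (4) is at least $1-o(1)$ times that of $N(h,\frac t{1-t}\mathrm{Id})$. The product of this normal density and the Gaussian likelihood in (12) is proportional to the density of $N((1-t)h+tZ,\,t\,\mathrm{Id})$. Its mass outside the ball is $o_P(1)$. Hence $S_\theta(Y)\ge(1-o_P(1))s_h(Z)$ uniformly, with $s_h$ as in (2).

*Distant parameters.* Let $|h|>\log n$ and $\theta\in\Theta^\circ$. The part of $W_0$ on the unit ball of the local coordinates gives
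$$
S_\theta(Y)\ge n^{-1-d/2}e^{-\ell(h)-O_P(1)}.
$$
On a compact convex set containing $\Theta^\circ$, the scores are Lipschitz in $\theta$, with an envelope and Lipschitz constant bounded in $L^2$. Their centered sums are therefore $O_P(\sqrt n)$ uniformly (van der Vaart, 1998, Example 19.7 and Corollary 19.35). Integrating along segments and using condition 3, we get for some $c>0$
$$
\ell'(h)-\ell(h)\ge(n-m)D(\theta_n\|\theta)-O_P(1)|h|\ge c|h|^2-O_P(1)|h|.
$$
So $S_\theta(Y)e^{\ell'(h)}\to\infty$ in probability, uniformly over the distant parameters.

*Conclusion.* The infimum in (11) is at least $f(Z,Z')-o_P(1)$, where
$$
f(z,z')=\inf_h s_h(z)\,\frac{\varphi(z'-th)}{\varphi(z')}.
$$
By (3), $f$ is continuous in $(z,z',t)$, and $\int f(z,z')\varphi(z')\,dz'=(1-t)^d$ for each $z$. Truncate at a large constant, use the convergence of $Z'$ and the tightness of $Z$, and let the truncation level grow. This gives $J_m(Y)\ge(1-\sqrt\rho)^d-o_P(1)$.

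In an exponential family, take any data sequences $y$ with maximum likelihood estimators $\theta_n\in\Theta^\circ$. By (5), $\ell(h)=-nD(\theta_n\|\theta)$ exactly. All the estimates concerning $Y$ now hold deterministically with $Z=0$, which proves the uniform statement. $\square$

**Proof of (c).** Use the same coordinates with $\theta_n=\theta_0$. Take $F$ from Lemma 5 with $t=\sqrt\rho$. Its points correspond to parameters in $\Theta^\circ$ for large $n$.

Since $\mathbf E_{\theta_0}[S_he^{\ell(h)}]\le1$ and $\ell(h)=O_P(1)$, the vector $(Z,(S_h)_{h\in F})$ is tight. Pass to a limit in distribution along a subsequence, keeping the same notation. Fatou's lemma and (12) give
$$
\mathbf E\bigl[S_he^{h\cdot Z-|h|^2/2}\bigr]\le1.
$$

The likelihood ratios $e^{\ell'(h)}$ and their limits all have mean one, so they are uniformly integrable. The functions $s\mapsto\mathbf E\min_{h\in F}s_he^{\ell'(h)}$ are equi-Lipschitz, and hence converge to $j_F$ uniformly on compact sets. By (11) and the hypothesis, the limit satisfies $j_F(S)\ge1/\kappa$ almost surely.

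By concavity, the same holds for the functions $z\mapsto\mathbf E[S_h\mid Z=z]$. These satisfy the hypothesis of Lemma 5, so $1/\kappa\le(1-\sqrt\rho)^d+\varepsilon$ for every $\varepsilon>0$. $\square$

## C Proof of Proposition 2

**Proof of (a).** Take the sample space $\{0,\dots,M\}$ with $M\ge d$, and $\phi(x)=(\mathbf 1_{x=0},x,\dots,x^{2s})$. Let $P_0$ put mass $1/2$ at zero and spread the rest uniformly.

Under $P_0$, with probability $2^{-n}$ the first $s$ observations are nonzero and the others are zero. Some such $y$ therefore has $S_0(y)\le2^n$.

For $0<\eta\le1/2$ and $u>0$, the family contains a distribution $P_\theta$ with mass $\eta$ at zero and remaining masses proportional to $\exp(-u\prod_{i\le s}(x-y_i)^2)$. It has $p_\theta(y)\ge\eta^{n-s}(2M)^{-s}$, and so $S_\theta(y)\le\eta^{s-n}(2M)^s$.

If $x^m$ has a nonzero entry outside $\{y_1,\dots,y_s\}$, then $S_\theta(y)p_\theta(x^m)\to0$ as $u\to\infty$. If $x^m$ consists of zeros, the same product tends to zero as $\eta\to0$, because $m>n-s$. Only sequences containing one of $y_1,\dots,y_s$ contribute to $J_m(y)$. Bounding their contribution with $P_0$ gives $J_m(y)\le2^nms/M$. Now take $M$ large. $\square$

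**Proof of (b).** Suppose such e-processes exist. Define $n_3=1$ and $n_{j+1}=\lceil\log^2j\rceil n_j$, so that $\log n_j=O(j\log\log j)$. For large $j$, put
$$
m_j=\lfloor\rho n_j\rfloor,\qquad w_j=\frac{\sqrt{2\log j}-3/\sqrt{\log j}}{\sqrt{n_j}}.
$$
If $|\theta-\theta'|>2w_j$, then
$$
\int\min(p_\theta,p_{\theta'})(x^{m_j})\,d\mu\le2\Phi(-\sqrt{m_j}\,w_j)=O\bigl(j^{-\rho}/\sqrt{\log j}\bigr),
$$
where $\Phi$ is the standard normal distribution function. The price at time $n_j$ is $O((j\log\log j)^\rho)$. By Proposition 1, there are constants $K_j\to\infty$ such that $\max(S_\theta^{[n_j]},S_{\theta'}^{[n_j]})\ge K_j$ for all such pairs.

The rational $\theta$ with $S_\theta^{[n_j]}<K_j$ thus form a set of diameter at most $2w_j$. Let $\delta_j$ be its midpoint, or zero if it is empty. For rational $\theta$, stopping at the first crossing gives
$$
P_\theta(\exists j\ge j_0:|\delta_j-\theta|>w_j)\le1\big/\inf_{j\ge j_0}K_j.
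$$
The left side is lower semicontinuous in $\theta$, by Fatou's lemma on finite horizons. The inequality therefore holds for all $\theta$. So under every $P_\theta$, almost surely $|\delta_j-\theta|\le w_j$ for all large $j$.

Now draw $\theta\sim N(0,1)$. Let $M_j$ and $v_j=1/(n_j+1)$ be the posterior mean and variance at time $n_j$. Given $X^{n_j}$, the variable $M_{j+1}$ is normal with variance $v_j-v_{j+1}$. The event
$$
|M_{j+1}-\delta_j|>\sqrt{2(v_j-v_{j+1})\log j}
$$
is determined at time $n_{j+1}$, and has conditional probability at least $2\Phi(-\sqrt{2\log j})$. These probabilities have infinite sum. By Lévy's conditional Borel–Cantelli lemma, the event occurs infinitely often, almost surely.

By the ordinary Borel–Cantelli lemma, $|M_{j+1}-\theta|\le2\sqrt{v_{j+1}\log j}\le2/\sqrt{n_j\log j}$ for all large $j$. Since $n_j(v_j-v_{j+1})=1-O(\log^{-2}j)$, it follows that $|\delta_j-\theta|>w_j$ infinitely often. This is a contradiction. $\square$
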